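\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{quest}{Question}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\mathbf l}
\newcommand{\ra}{\mathbf r}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\setlist{noitemsep}

\title{Self-injective Hopf algebras and MacWilliams' extension theorem}
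\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-Frobenius ring; Self-injective ring; Hopf algebra; Code equivalence}

\begin{abstract}
Every finite-dimensional Hopf algebra is self-injective, by a theorem of Larson and Sweedler. We prove the converse: a Hopf algebra over a field which is self-injective on one side is finite-dimensional. This extends Renault's theorem on group algebras to all Hopf algebras. More generally, we show that a left self-injective Galois extension for an infinite-dimensional Hopf algebra is quasi-Frobenius, and we give a structure theorem for self-injective comodule algebras. No chain condition is assumed anywhere. We also determine the Hopf algebras over which MacWilliams' extension theorem holds. They are the finite-dimensional ones and, over the field with two elements only, those which are the product of an infinite Boolean ring and a quasi-Frobenius ring.
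\end{abstract}

\maketitle

\section*{Introduction}

A theorem of MacWilliams~\cite{macwilliams} says that every linear isometry between two codes over a finite field is induced by a monomial transformation. Wood~\cite{wood1,wood2} showed that the finite rings over which this remains true are the Frobenius rings, and Schneider and Zumbr\"agel~\cite{SZ} found the corresponding characterization among Artinian rings. They asked whether the extension property on one side already forces an Artinian ring to be quasi-Frobenius. This was confirmed by Iovanov~\cite{iovanov} and by Guil Asensio and Srivastava~\cite{GS22}, the latter assuming only that the ring is Noetherian on one side.

These results depend on a chain condition, and Iovanov~\cite[Question~2.2]{iovanov} asked what can be said in general. The extension property entails a weak form of self-injectivity, so this is a version of the classical problem of deciding when a one-sided self-injective ring is quasi-Frobenius. Its best known instance is Faith's conjecture for perfect rings, which is open (see~\cite{GS22,peng-dai}) and which we do not settle. There are, however, two classical theorems that assume no chain condition at all. Lawrence~\cite{lawrence} proved that self-injective algebras of countable dimension are quasi-Frobenius, and Renault~\cite{renault} proved that a group with a self-injective group ring is finite. A version of the latter for groupoids has recently been obtained in~\cite{steinberg}.

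The natural setting for Renault's theorem is that of Hopf algebras. Finite-dimensional Hopf algebras are Frobenius, by work of Larson and Sweedler~\cite{larson-sweedler}, and Artinian Hopf algebras are finite-dimensional, by work of Liu and Zhang~\cite{liu-zhang}. We prove in Theorem~\ref{theorem:hopf} that \emph{every left or right self-injective Hopf algebra is finite-dimensional}, with no assumption on the field or on the antipode. The same holds for left self-injective right coideal subalgebras. Both statements come from a result on arbitrary comodule algebras, Theorem~\ref{theorem:comodule}: a left self-injective comodule algebra is quasi-Frobenius unless one of its nonzero right ideals has finite support. In the semiprime case, and for an injective antipode, the algebra is even the product of a quasi-Frobenius algebra and an algebra of finite support (Theorem~\ref{theorem:structure}).

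For codes the answer has an exceptional case. We show in Theorem~\ref{theorem:main} that a Hopf algebra has the left MacWilliams property if and only if it is finite-dimensional, or it is defined over~$\F_2$ and is the product of an infinite Boolean ring and a quasi-Frobenius ring. In particular, the property is left-right symmetric for all Hopf algebras. We obtain a similar description for Hopf--Galois extensions, which include crossed products and strongly graded algebras, and for tensor products.

The proofs in~\cite{wood1,SZ} use characters that vanish on no nonzero one-sided ideal. We use instead an integer-valued function that is bounded on no nonzero right ideal, namely the tensor rank of the coaction. Such a function is fed into a diagonal argument of the kind due to Chase~\cite{chase} and Lawrence~\cite{lawrence}, where it takes the place of countability. For a group algebra the rank is the size of the support, and its unboundedness is easy to see. In general the rank can be bounded on infinite-dimensional subspaces, such as spaces of primitive elements. We rule out bounded right ideals by combining the antipode with a variant of the theorem of Flanders~\cite{flanders} on spaces of matrices of bounded rank.

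\section{Self-injective rings and generalizations}\label{section:rings}

This section collects the ring theory that we need; general references are~\cite{lam,nicholson-yousif}. All rings have an identity, and the zero ring is allowed as a direct factor. We write $U(R)$ for the group of units of a ring~$R$ and $\rad R$ for its Jacobson radical. The left and right annihilators of $X \subseteq R$ are denoted by $\la(X)$ and $\ra(X)$.

A ring~$R$ is \emph{left self-injective} if every homomorphism from a left ideal into~${}_RR$ is a right multiplication by an element of~$R$. It is \emph{left pseudo-injective} if this holds for all injective homomorphisms. A \emph{quasi-Frobenius} ring is one that is Artinian and self-injective on both sides. Every simple left or right module over such a ring embeds into the ring~\cite[Sec.~15]{lam}. We shall recognize these rings by the following criterion.

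\begin{thm}[Faith~\cite{faith}]\label{theorem:faith} A left self-injective ring with the ascending chain condition on left annihilators is quasi-Frobenius. \end{thm}

\begin{definition} Let $K$ be an ideal of a ring~$R$. A sequence $(a_n)_{n \ge 1}$ in~$R$ is called \emph{$K$-triangular} if the right ideal $a_n \bigl( K \cap \ra(a_1, \dots, a_{n-1}) \bigr)$ is nonzero for every $n \ge 1$. \end{definition}

\begin{lem}\label{lemma:triangular} If there is no $K$-triangular sequence, then the left annihilators of subsets of~$K$ satisfy the ascending chain condition. \end{lem}

\begin{proof} Given $\la(X_1) \subsetneq \la(X_2) \subsetneq \dots$ with $X_n \subseteq K$, choose $a_n \in \la(X_{n+1}) \setminus \la(X_n)$. Then $X_n \subseteq K \cap \ra(a_1, \dots, a_{n-1})$ and $a_n X_n \ne 0$. \end{proof}

By~\cite{ESS}, a module is pseudo-injective precisely when it is invariant under the automorphisms of its injective envelope. Two results on such modules, applied to~${}_RR$, read as follows.

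\begin{thm}[Guil Asensio and Srivastava~\cite{GS13,GS14}]\label{theorem:GS} Let $R$ be a left pseudo-injective ring. \begin{enumerate}
\item[$(1)$] The radical of~$R$ consists of the elements whose left annihilator is an essential left ideal. The ring $R/\rad R$ is von Neumann regular, and idempotents lift modulo $\rad R$.
\item[$(2)$] If $R$ has no quotient ring isomorphic to~$\F_2$, then $R$ is left self-injective.
\end{enumerate} \end{thm}

A standard consequence of~(1) is that every one-sided ideal not contained in $\rad R$ contains a nonzero idempotent (see the appendix on semiregular rings in~\cite{nicholson-yousif}). We also use two facts about a von Neumann regular ring~\cite[Ch.~2--4]{goodearl}. If it has no infinite set of orthogonal idempotents, then it is semisimple. If it has no nonzero element of square zero, then its idempotents are central and each of its elements is the product of an idempotent and a unit.

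\begin{lem}\label{lemma:minimal} Let $R$ be a left pseudo-injective ring and let $J \defeq \rad R$. \begin{enumerate}
\item[$(1)$] If $Rx$ is a minimal left ideal, then $xR$ is a minimal right ideal.
\item[$(2)$] If there is no $J$-triangular sequence, then every nonzero left ideal inside~$J$ contains a minimal left ideal.
\end{enumerate} \end{lem}

\begin{proof} (1) If $xr \ne 0$, then right multiplication by~$r$ is an isomorphism $Rx \to Rxr$. Its inverse is again a right multiplication, so $x \in xrR$.

(2) We first show that $J$ is nilpotent, following Mewborn and Winton~\cite{mewborn-winton}. By Lemma~\ref{lemma:triangular} there is $m \ge 1$ with $\la(J^m) = \la(J^{m+1})$. Suppose that $J^{m+1} \ne 0$, and among the $y \in J$ with $yJ^m \ne 0$ choose one for which $\la(y)$ is maximal. Then $yJ^{m+1} \ne 0$, so $ywJ^m \ne 0$ for some $w \in J$. As $\la(w)$ is essential, it meets $Ry$ non-trivially. Thus $\la(y) \subsetneq \la(yw)$, a contradiction.

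Hence a nonzero left ideal inside~$J$ contains some $x \ne 0$ with $Jx = 0$. The ring $R/\la(Rx)$ is a quotient of $R/J$ and so is regular. Suppose that $a_1, a_2, \ldots \in R$ represent nonzero orthogonal idempotents of this ring. Then $a_nRx \subseteq J \cap \ra(a_1, \dots, a_{n-1})$ and $a_n (a_nRx) = a_nRx \ne 0$, so the sequence is $J$-triangular. As this is excluded, $R/\la(Rx)$ is semisimple, and so is the module $Rx$. \end{proof}

\section{Nowhere bounded gauges}\label{section:gauges}

We now introduce our substitute for a chain condition and determine the self-injective and the pseudo-injective rings that satisfy it.

\begin{definition} A \emph{gauge} on a ring~$R$ is a function $\ell \colon R \to \{0,1,2,\dots\}$ such that
\[ \ell(a-b) \le \ell(a) + \ell(b) \quad \text{and} \quad \ell(ab) \le \ell(a)\ell(b) \qquad (a, b \in R). \]
A subset of~$R$ is \emph{bounded} if $\ell$ is bounded on it. The gauge is \emph{nowhere bounded} if no nonzero right ideal is bounded. \end{definition}

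Finite sets are bounded, and so are elementwise sums, differences and products of two bounded sets. In particular, a ring with a nowhere bounded gauge has no nonzero finite right ideal.

\begin{lem}\label{lemma:diagonal} Let $\ell$ be a gauge on~$R$, and let $a_n, s_n \in R$ $(n \ge 1)$ satisfy
\[ a_i s_n = a_i s_i \quad (i \le n) \qquad \text{and} \qquad \ell(a_n s_n) > n \ell(a_n) . \]
Then $R$ is not left self-injective. If all $s_n$ are units, then $R$ is not left pseudo-injective. \end{lem}

\begin{proof} The maps $Ra_1 + \dots + Ra_n \to R$, $x \mapsto xs_n$ extend one another. They define a homomorphism on $\sum_n Ra_n$, which is injective if all $s_n$ are units. If it were right multiplication by $y \in R$, then $n\ell(a_n) < \ell(a_n y) \le \ell(a_n)\ell(y)$ for all~$n$, which fails for $n \ge \ell(y)$. \end{proof}

\begin{prop}\label{proposition:qf} A left self-injective ring with a nowhere bounded gauge is quasi-Frobenius. \end{prop}

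\begin{proof} By Theorem~\ref{theorem:faith} and Lemma~\ref{lemma:triangular}, it suffices to exclude an $R$-triangular sequence $(a_n)$. Given one, put $I_n \defeq \ra(a_1, \dots, a_{n-1})$ and $s_0 \defeq 0$. Each right ideal $a_nI_n$ is unbounded, so we can recursively choose $s_n \in s_{n-1} + I_n$ with $\ell(a_ns_n) > n\ell(a_n)$. This contradicts Lemma~\ref{lemma:diagonal}. \end{proof}

For pseudo-injective rings the diagonal argument has to be run with units. It therefore cannot detect \emph{Boolean} rings, that is, rings in which every element is idempotent. We shall see that these are the only obstruction. In the next two lemmas, $R$ is a left pseudo-injective ring with a nowhere bounded gauge~$\ell$, and $J \defeq \rad R$. We let $T$ be the ideal generated by all $x^2 - x$ with $x \in R$, so that $R/T$ is the largest Boolean quotient of~$R$.

\begin{lem}\label{lemma:units} Let $(a_n)$ be a sequence in~$R$ and let $G_n \defeq \{ u \in U(R) \mid a_iu = a_i \text{ for all } i < n \}$. Then $a_nG_n$ is bounded for some~$n$. In particular, there is no $J$-triangular sequence. \end{lem}

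\begin{proof} Suppose that every $a_nG_n$ is unbounded. Then so is $a_nG_ns$ for each unit~$s$. Starting from $s_0 \defeq 1$, we can thus choose $s_n \in G_ns_{n-1}$ with $\ell(a_ns_n) > n\ell(a_n)$, contrary to Lemma~\ref{lemma:diagonal}. The last statement follows because $G_n$ contains $1 + (J \cap \ra(a_1, \dots, a_{n-1}))$. \end{proof}

\begin{lem}\label{lemma:idempotents} The ideal $T$ contains no infinite set of orthogonal idempotents. \end{lem}

\begin{proof} For an idempotent~$e$ put $\Omega_e \defeq \{ x \in eR \mid 1 + x \in U(R) \}$. Suppose that $e_1, e_2, \dots$ are nonzero orthogonal idempotents in~$T$. We apply Lemma~\ref{lemma:units} to this sequence. Since $1 + \Omega_{e_n} \subseteq G_n$ and $e_n(1 + \Omega_{e_n}) = e_n + \Omega_{e_n}$, there is a term $e = e_n$ for which $\Omega \defeq \Omega_e$ is bounded. We claim that $eR$ is a Boolean ring with identity~$e$.

The right ideal $eJ$ lies in~$\Omega$, so it is zero. Let $x \in eR$. As $R/J$ is regular, there is $y \in R$ with $x - xyx \in eR \cap J = eJ$, that is, $x = xyx$. Suppose that $x^2 = 0$. For every $r \in R$ we have
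\[ xr = xr(1 - xy) + (xrx)y . \]
The elements $xr(1-xy)$ and $xrx$ of $eR$ have square zero and hence lie in~$\Omega$. Thus $xR \subseteq \Omega + \Omega y$ is bounded, and $x = 0$. It follows that $eR(1-e) = 0$, and that $eR = eRe$ is a regular ring without nonzero elements of square zero.

Every unit of $eRe$ lies in $e + \Omega$. Let $u = e + x$ be such a unit. For each idempotent~$f$ of $eRe$, the element $e + xf = uf + (e - f)$ is again a unit of $eRe$, so $xf \in \Omega$. Every element of $eRe$ is an idempotent times a unit, whence $xR = xeRe \subseteq \Omega(e + \Omega)$ is bounded, and $x = 0$. So $e$ is the only unit of $eRe$, and the claim follows.

Now $r \mapsto er$ is a ring homomorphism from~$R$ onto the Boolean ring $eR$. It vanishes on~$T$, which is absurd since $0 \ne e \in T$. \end{proof}

\begin{thm}\label{theorem:boolean} A left pseudo-injective ring with a nowhere bounded gauge is the product of a Boolean ring and a quasi-Frobenius ring. \end{thm}

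\begin{proof} We keep the notation above. By Lemma~\ref{lemma:idempotents} there is an idempotent $z \in T$ such that, with $e \defeq 1 - z$, the set $eTe$ contains no nonzero idempotent. If $eT$ contained a nonzero idempotent~$g$, then $ge$ would be a nonzero idempotent in $eTe$. Hence $eT \subseteq J$, and symmetrically $Te \subseteq J$. We are going to show that $Te = eT = 0$. Note that Lemma~\ref{lemma:minimal}(2) is available, by Lemma~\ref{lemma:units}.

Suppose that $Je \ne 0$, and choose a minimal left ideal $Rx \subseteq Je$. By Lemma~\ref{lemma:minimal}(1) the right module $xR$ is simple, so $xT = xeT \subseteq xJ = 0$. Thus $xR$ is a simple module over the Boolean ring $R/T$ and has two elements. This is impossible, as finite sets are bounded. Therefore $Te \subseteq Je = 0$.

In particular $zRe = 0$, so $Re = eRe$. Hence $eJ$ is a left ideal, and it is annihilated on the left by~$T$. Suppose that $eJ \ne 0$, and choose a minimal left ideal $Rx \subseteq eJ$. This is a simple module over $R/T$, so $Rx = \{0, x\}$. Consequently $xR$ is a vector space over~$\F_2$ on which each element of~$R$ acts from the left as $0$ or as~$1$. Since $xR$ is unbounded, it contains linearly independent sequences $(a_n)$ and $(b_n)$ with $\ell(b_n) > n\ell(a_n)$. The span of the $a_n$ is a left ideal, and $a_n \mapsto b_n$ defines an injective $R$-linear map on it. So there is $y \in R$ with $b_n = a_ny$ for all~$n$, which fails for $n \ge \ell(y)$. Therefore $eT \subseteq eJ = 0$.

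We have shown that $z$ is an identity element of the ideal~$T$. Hence $z$ is central and $R \cong R/T \times T$. The ring $T$ is left pseudo-injective, and it has no quotient~$\F_2$, because every homomorphism $R \to \F_2$ vanishes on~$T$. By Theorem~\ref{theorem:GS}(2) it is left self-injective. As $\ell$ restricts to a nowhere bounded gauge on~$T$, Proposition~\ref{proposition:qf} shows that $T$ is quasi-Frobenius. \end{proof}

\section{Tensor rank and comodule algebras}\label{section:rank}

From now on, vector spaces, algebras and tensor products are taken over an arbitrary field~$k$. For a subspace $V$ of a vector space~$X$, let $V^\perp \subseteq X^*$ be the space of functionals vanishing on~$V$. The \emph{rank} $\rk t$ of a tensor $t \in X \otimes Y$ is the least number of elementary tensors with sum~$t$. If $X$ and $Y$ are algebras, then $\rk$ is clearly a gauge on $X \otimes Y$. Its bounded subspaces are described by the next lemma, a qualitative relative of results of Flanders~\cite{flanders} and Meshulam~\cite{meshulam}.

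\begin{lem}\label{lemma:rank} Let $L \subseteq X \otimes Y$ be a subspace on which the rank is bounded. Then there are finite-dimensional subspaces $V \subseteq X$ and $W \subseteq Y$ such that $(\phi \otimes \psi)(L) = 0$ for all $\phi \in V^\perp$ and $\psi \in W^\perp$. \end{lem}

\begin{proof} Suppose not. Given $t_1, \dots, t_{m-1} \in L$, take finite-dimensional $V$ and $W$ such that $V \otimes W$ contains these tensors, and choose $t_m \in L$, $\phi_m \in V^\perp$ and $\psi_m \in W^\perp$ with $(\phi_m \otimes \psi_m)(t_m) = 1$. Fix $n \ge 1$, and for $m \le n$ consider the $n \times n$ matrix
\[ M_m \defeq \bigl( (\phi_i \otimes \psi_j)(t_m) \bigr)_{i,j} . \]
Its $(m,m)$ entry is~$1$, and its $(i,j)$ entry is~$0$ if $i > m$ or $j > m$. For a map $\sigma$ from $\{1, \dots, n\}$ to itself, let $M^\sigma$ be the matrix whose $i$th row is the $i$th row of $M_{\sigma(i)}$. Multilinearity of the determinant and inclusion-exclusion give
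\[ \sum_{P \subseteq \{1, \dots, n\}} (-1)^{n - |P|} \det \Bigl( \sum_{m \in P} M_m \Bigr) = \sum_{\sigma \text{ bijective}} \det M^\sigma . \]
A permutation $\sigma \ne \id$ has $\sigma(i) < i$ for some~$i$, so $M^\sigma$ has a zero row. The matrix $M^{\id}$ is triangular with ones on the diagonal. Hence the right-hand side equals~$1$, and $\sum_{m \in P} M_m$ is invertible for some~$P$. The tensor $\sum_{m \in P} t_m \in L$ then has rank at least~$n$. As $n$ was arbitrary, this is a contradiction. \end{proof}

\begin{cor}\label{corollary:tensor} If neither of the algebras $A$ and $B$ has a nonzero finite-dimensional right ideal, then the rank is a nowhere bounded gauge on $A \otimes B$. \end{cor}

\begin{proof} Let $L$ be a bounded right ideal, and take $V$ and $W$ as in Lemma~\ref{lemma:rank}. The common kernel of the functionals $x \mapsto \phi(xa)$, where $\phi \in V^\perp$ and $a \in A$, is a right ideal inside~$V$. So these functionals separate the points of~$A$. Likewise the functionals $y \mapsto \psi(yb)$, where $\psi \in W^\perp$ and $b \in B$, separate the points of~$B$. Their tensor products separate the points of $A \otimes B$ and vanish on~$L$, whence $L = 0$. \end{proof}

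For the rest of this section, let $H$ be a Hopf algebra with antipode~$S$, and let $A$ be a right $H$-comodule algebra with coaction $\rho \colon A \to A \otimes H$. The notation is explained in the appendix. Since $\rho$ is an algebra homomorphism, $\rk \circ \rho$ is a gauge on~$A$.

\begin{definition} The \emph{support} $\supp X$ of a subset $X \subseteq A$ is the smallest subspace $W \subseteq H$ with $\rho(X) \subseteq A \otimes W$. We say that $X$ has \emph{finite support} if this space is finite-dimensional. \end{definition}

If $H$ is a group algebra, so that $A$ is graded by the group, then finite support means that only finitely many degrees occur. In general, bounded rank is weaker than finite support. The following is the key step.

\begin{prop}\label{proposition:support} If no nonzero right ideal of~$A$ has finite support, then the gauge $\rk \circ \rho$ is nowhere bounded. \end{prop}

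\begin{proof} Let $I$ be a bounded right ideal. For a finite-dimensional subspace $W \subseteq H$, put
\[ V_W \defeq \operatorname{span} \{ f \hit x \mid f \in W^\perp, \ x \in I \} . \]
This space decreases as $W$ grows, and by Lemma~\ref{lemma:rank}, applied to $\rho(I)$, it is finite-dimensional for some~$W$. Choose $W$ such that $V \defeq V_W$ has least possible dimension. Then $V_{W'} = V$ for every finite-dimensional $W' \supseteq W$.

We claim that $V$ is a right ideal. Let $a \in A$, write $\rho(a) = \sum_{i=1}^m a_i \otimes h_i$, and put $W' \defeq W + \sum_i WS(h_i)$. If $f \in W'^\perp$, then the functionals $f_i \colon h \mapsto f(hS(h_i))$ belong to $W^\perp$. Applying $\id \otimes f$ to~\eqref{eq:one}, we obtain
\[ (f \hit x) a = \sum_{i=1}^m f_i \hit (xa_i) \in V \qquad (x \in I). \]
The elements $f \hit x$ occurring here span $V_{W'} = V$, so $Va \subseteq V$.

Being finite-dimensional, the right ideal $V$ has finite support and is therefore zero. This means that $\rho(I) \subseteq A \otimes W$. So $I$ has finite support, and $I = 0$. \end{proof}

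Propositions~\ref{proposition:qf} and~\ref{proposition:support} combine to give the following.

\begin{thm}\label{theorem:comodule} A left self-injective right $H$-comodule algebra is quasi-Frobenius or has a nonzero right ideal of finite support. \end{thm}

To use this, we need to know what a right ideal of finite support implies about the coaction.

\begin{lem}\label{lemma:costable} Suppose that $A$ has a nonzero right ideal of finite support. Then it has a nonzero costable right ideal~$I$ of finite support, and there is a finite-dimensional subspace $Y \subseteq H$ with
\[ (\id \otimes S) \bigl( (x \otimes 1) \rho(a) \bigr) \in A \otimes Y \qquad (x \in I, \ a \in A). \] \end{lem}

\begin{proof} Let $I_0$ be the given right ideal, and let $C$ be a finite-dimensional subcoalgebra containing its support. The span $I$ of $H^* \hit I_0$ is costable, contains~$I_0$ and has support in~$C$. By~\eqref{eq:one}, used as in the last proof, it is a right ideal. By~\eqref{eq:two} we may take for~$Y$ the span of $S(C)C$. \end{proof}

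\begin{cor}\label{corollary:galois} Suppose that $H$ is infinite-dimensional and that $A$ is an $H$-Galois extension. Then $A$ has a nowhere bounded gauge. In particular, if $A$ is left self-injective, then it is quasi-Frobenius. \end{cor}

\begin{proof} By Propositions~\ref{proposition:support} and~\ref{proposition:qf}, it suffices to exclude a nonzero right ideal of finite support. If there is one, take $I$ and $Y$ as in Lemma~\ref{lemma:costable}, and let $0 \ne x \in I$. Given $h \in H$, write $1 \otimes h = \sum_i (a_i \otimes 1)\rho(b_i)$. Then
\[ x \otimes S(h) = \sum_i (\id \otimes S)\bigl( (xa_i \otimes 1)\rho(b_i) \bigr) \in A \otimes Y . \]
Hence the subalgebra $K \defeq S(H)$ lies in~$Y$ and is finite-dimensional.

Let $D \subseteq H$ be a finite-dimensional subcoalgebra. In the convolution algebra $\Hom(D,H)$, the inclusion map is the inverse of $S|_D$. Now $S|_D$ belongs to the finite-dimensional subalgebra $\Hom(D,K)$, and therefore so does its inverse. Thus $D \subseteq K$. It follows that $H = K$, a contradiction. \end{proof}

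We arrive at the converse of the Larson--Sweedler theorem.

\begin{thm}\label{theorem:hopf} Every left or right self-injective Hopf algebra is finite-dimensional. More generally, every left self-injective right coideal subalgebra of a Hopf algebra is finite-dimensional. \end{thm}

\begin{proof} Let $A \subseteq H$ be a left self-injective right coideal subalgebra. If $A$ is quasi-Frobenius, then the one-dimensional right module defined by the counit embeds into~$A$. So, by Theorem~\ref{theorem:comodule}, $A$ has in any case a nonzero right ideal~$I$ of finite support, and by Lemma~\ref{lemma:costable} we may assume that $\Delta(I) \subseteq I \otimes \supp I$. The identity $x = \sum \epsilon(x_{(1)}) x_{(2)}$ shows that $I \subseteq \supp I$ and that $\epsilon(I) \ne 0$. In particular, $I$ is finite-dimensional.

Choose $x \in I$ with $\epsilon(x) = 1$. As ${}_AA$ is injective, there is a left $A$-linear retraction $\pi \colon H \to A$, and
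\[ 1 = \pi \Bigl( \sum x_{(1)} S(x_{(2)}) \Bigr) = \sum x_{(1)} \pi(S(x_{(2)})) \in IA = I . \]
Hence $A = I$ is finite-dimensional. The case $A = H$ settles left self-injective Hopf algebras, and for right self-injective ones we pass to $H^{\mathrm{op,cop}}$. \end{proof}

For semiprime algebras the alternative in Theorem~\ref{theorem:comodule} can be sharpened to a decomposition. We call~$A$ \emph{$H$-semiprime} if it has no nonzero costable ideal of square zero.

\begin{thm}\label{theorem:structure} Suppose that the antipode of~$H$ is injective. Then every left self-injective $H$-semiprime right $H$-comodule algebra is the product of two comodule algebras, one of which is quasi-Frobenius while the other has finite support. \end{thm}

\begin{proof} Let $A$ be such an algebra, and let $X$ be a costable ideal. The ideal $\la(X)$ is costable by~\eqref{eq:one}, and $\ra(X)$ is costable by~\eqref{eq:two} and the injectivity of~$S$. As $A$ is $H$-semiprime, both meet~$X$ trivially, so they coincide. We denote this ideal by~$X'$. The projection $X \oplus X' \to X$ is right multiplication by some $p \in A$. Then $p \in X''$ and $1 - p \in X'$, whence
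\begin{equation}\label{eq:split} A = X'' \oplus X' . \end{equation}
Thus $p$ is a central idempotent generating~$X''$. Since both summands are costable, we have $\rho(p) = p \otimes 1$, that is, $p$ is coinvariant.

Let us call a nonzero central coinvariant idempotent~$e$ \emph{small} if $eA$ has finite support. We claim that $A$ is quasi-Frobenius if it has no small idempotent. Otherwise Theorem~\ref{theorem:comodule} and Lemma~\ref{lemma:costable} provide $I$ and~$Y$. Put $X \defeq AI$, so that $X' = \ra(I)$, and let $W \defeq S^{-1}(Y)$, which is finite-dimensional. For $f \in W^\perp$ and $a \in X''$ we have $I(f \hit a) = 0$, so $f \hit a \in X' \cap X'' = 0$. Hence $X''$ has support in~$W$ and its identity is small. This proves the claim.

Now take a maximal orthogonal family $(e_i)$ of small idempotents, and apply~\eqref{eq:split} to $X \defeq \sum_i e_iA$. The factor $X'$ is left self-injective and $H$-semiprime, and it has no small idempotent. So it is quasi-Frobenius, and it remains to show that $X''$ has finite support.

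Suppose that $\supp X$ is infinite-dimensional. Then there are distinct indices~$i_n$ and elements $x_n \in e_{i_n}A$ such that $\sum_n \supp x_n$ is infinite-dimensional. By self-injectivity there is $x \in A$ with $e_{i_n}x = x_n$ for all~$n$. As the $e_{i_n}$ are coinvariant, each $\supp x_n$ lies in the finite-dimensional space $\supp x$, a contradiction. Hence $X$ has finite support. If $f$ vanishes on $\supp X$ and $a \in X''$, then $e_i(f \hit a) = f \hit (e_ia) = 0$ for all~$i$, so $f \hit a \in X' \cap X'' = 0$. Thus $\supp X'' = \supp X$. \end{proof}

\begin{cor} Let $A$ be a prime left self-injective algebra which is not Artinian. Then every right coaction on~$A$ of a Hopf algebra with injective antipode has finite support. In particular, every group grading of~$A$ has only finitely many nonzero components. \end{cor}

\section{MacWilliams' extension theorem without chain conditions}\label{section:macwilliams}

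We now turn to codes. The \emph{Hamming weight} $w_{\mathrm H}(x)$ of $x \in R^n$ is the number of its nonzero coordinates.

\begin{definition}[{\cite[Def.~4.3]{SZ}}] A ring~$R$ is \emph{left MacWilliams} if, for each $n \ge 1$ and each submodule $M$ of ${}_RR^n$, every weight preserving homomorphism $M \to R^n$ has the form $x \mapsto (x_{\sigma 1}u_1, \dots, x_{\sigma n}u_n)$ for a permutation~$\sigma$ and units $u_1, \dots, u_n$. \emph{Right MacWilliams} rings are defined symmetrically. \end{definition}

The case $n = 1$ shows that a left MacWilliams ring is left pseudo-injective. In the other direction we rely on the following results of Schneider and Zumbr\"agel.

\begin{prop}[\cite{SZ}]\label{proposition:SZ} Let $R$ be a ring and let $M$ be a left $R$-module. \begin{enumerate}
\item[$(1)$] If $R$ is a Frobenius ring, then it is left and right MacWilliams.
\item[$(2)$] If $R$ is quasi-Frobenius and the homomorphisms $g, h \colon M \to R$ have the same kernel, then there is $u \in U(R)$ with $h(x) = g(x)u$ for all $x \in M$.
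\item[$(3)$] If $R$ has no nonzero finite left ideal and the homomorphisms $\phi, \psi \colon M \to R^n$ satisfy $w_{\mathrm H} \circ \phi = w_{\mathrm H} \circ \psi$, then there is a permutation~$\sigma$ with $\ker \psi_i = \ker \phi_{\sigma i}$ for all~$i$.
\end{enumerate} \end{prop}

\begin{proof} Parts (1) and (2) are contained in \cite[Cor.~4.8]{SZ} and \cite[Lem.~1.6]{SZ}. In~(3), the Pontryagin dual $\widehat R_R$ has no proper closed submodule of finite index, so it is almost monothetic by \cite[Cor.~3.5]{SZ}. By \cite[Lem.~4.5]{SZ}, some coordinate of~$\phi$ has the same kernel as some coordinate of~$\psi$. Deleting these two coordinates preserves the hypothesis, and we conclude by induction. \end{proof}

\begin{prop}\label{proposition:macwilliams} For a ring~$R$ with a nowhere bounded gauge, the following are equivalent: \begin{enumerate}
\item[$(1)$] $R$ is left pseudo-injective,
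\item[$(2)$] $R$ is left MacWilliams,
\item[$(3)$] $R$ is left and right MacWilliams,
\item[$(4)$] $R$ is the product of a Boolean ring and a quasi-Frobenius ring.
\end{enumerate} \end{prop}

\begin{proof} The implications $(3) \Rightarrow (2) \Rightarrow (1)$ are clear, and $(1) \Rightarrow (4)$ is Theorem~\ref{theorem:boolean}.

$(4) \Rightarrow (3)$. Let $R = B \times Q$ with $B$ Boolean and $Q$ quasi-Frobenius. We know that $R$ has no nonzero finite right ideal. Every simple right $Q$-module embeds into~$Q$ and is thus infinite. So $Q/\rad Q$ has no finite simple factor, and all simple left $Q$-modules are infinite as well. As $B$ is commutative, it follows that $R$ has no nonzero finite left ideal. The situation is now symmetric, and it suffices to prove the left MacWilliams property.

By Proposition~\ref{proposition:SZ}(3), we only have to show that two homomorphisms $g, h \colon M \to R$ with the same kernel differ by a unit. Let $e$ be the identity of~$B$. For $x \in eM$, the elements $g(x)$ and $h(x)$ of the Boolean ring~$B$ have the same annihilator, so they are equal. By Proposition~\ref{proposition:SZ}(2) there is $v \in U(Q)$ with $h(x) = g(x)v$ for all $x \in (1-e)M$. The unit $e + v$ is as required. \end{proof}

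A nonzero Boolean ring is an algebra over no field other than~$\F_2$. So Corollaries~\ref{corollary:tensor} and~\ref{corollary:galois} give the following.

\begin{cor}\label{corollary:classes} Let $A$ be a Galois extension for an infinite-dimensional Hopf algebra, or the tensor product of two algebras without nonzero finite-dimensional right ideals. Then the four conditions of Proposition~\ref{proposition:macwilliams} are equivalent for~$A$. If $k \ne \F_2$, they hold if and only if $A$ is quasi-Frobenius. \end{cor}

We can now describe the Hopf algebras with the extension property.

\begin{thm}\label{theorem:main} A Hopf algebra~$H$ over a field~$k$ is left MacWilliams if and only if it is right MacWilliams, if and only if one of the following holds: \begin{enumerate}
\item[$(1)$] $H$ is finite-dimensional,
\item[$(2)$] $k = \F_2$, and $H$ is the product of an infinite Boolean ring and a quasi-Frobenius ring.
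\end{enumerate} \end{thm}

\begin{proof} A finite-dimensional Hopf algebra is a Frobenius algebra~\cite{larson-sweedler}, hence a Frobenius ring, and Proposition~\ref{proposition:SZ}(1) applies. Let $H$ be infinite-dimensional. As $H$ is itself an $H$-Galois extension, it has a nowhere bounded gauge. By Proposition~\ref{proposition:macwilliams}, it is left MacWilliams if and only if $H = B \times Q$ with $B$ Boolean and $Q$ quasi-Frobenius. In that case $B \ne 0$ by Theorem~\ref{theorem:hopf}, so $k = \F_2$, and $B$ is infinite because it is unbounded. The right-hand statement follows by passing to $H^{\mathrm{op,cop}}$. \end{proof}

\begin{exmp} The second case does occur. For an infinite profinite group~$G$, the locally constant functions $G \to \F_2$ form a Boolean Hopf algebra $C(G, \F_2)$. It is MacWilliams, and by Theorem~\ref{theorem:hopf} it is not self-injective. Thus the MacWilliams property does not imply self-injectivity in general, contrary to \cite[Lem.~2.2(2)]{GS22}, which we have not used.

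The quasi-Frobenius factor can be nonzero. Let $\Gamma \defeq \widehat{\mathbb Z} \rtimes \{\pm 1\}$ be the profinite dihedral group, and let $\tau$ be the automorphism which fixes each $(g,1)$ and maps $(g,-1)$ to $(g+1,-1)$. By Galois descent, the locally constant functions $f \colon \Gamma \to \overline{\F}_2$ satisfying $f(\tau\gamma) = f(\gamma)^2$ form a Hopf algebra over~$\F_2$. Restriction to the two cosets of $\widehat{\mathbb Z}$ identifies it, as a ring, with $C(\widehat{\mathbb Z}, \F_2) \times \overline{\F}_2$. \end{exmp}

Over all other fields the conditions considered in this note coincide.

\begin{cor} Let $H$ be a Hopf algebra over a field with more than two elements. The following are equivalent: \begin{enumerate}
\item[$(1)$] $H$ is finite-dimensional,
\item[$(2)$] $H$ is a Frobenius ring,
\item[$(3)$] $H$ is left MacWilliams,
\item[$(4)$] $H$ is left pseudo-injective,
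\item[$(5)$] $H$ is left self-injective.
\end{enumerate} The right-hand forms of $(3)$, $(4)$ and $(5)$ may be added to this list. \end{cor}

\begin{proof} We have already seen that $(1) \Rightarrow (2) \Rightarrow (3) \Rightarrow (4)$. Theorem~\ref{theorem:GS}(2) gives $(4) \Rightarrow (5)$, and Theorem~\ref{theorem:hopf} gives $(5) \Rightarrow (1)$. For the last statement, consider $H^{\mathrm{op,cop}}$. \end{proof}

Faith's conjecture has two hypotheses, self-injectivity and perfectness. For Hopf algebras we have shown that the first alone implies finite dimension. We do not know whether the second does.

\begin{quest} Is every left perfect Hopf algebra finite-dimensional? \end{quest}

\appendix

\section{Hopf algebras and their coactions}

We recall here the terminology used above, all of which can be found in~\cite{montgomery}. Let $H$ be a Hopf algebra over~$k$, with comultiplication $\Delta(h) = \sum h_{(1)} \otimes h_{(2)}$, counit~$\epsilon$ and antipode~$S$. The antipode reverses products and satisfies
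\[ \sum h_{(1)}S(h_{(2)}) = \sum S(h_{(1)})h_{(2)} = \epsilon(h)1 \qquad (h \in H). \]
Reversing both the multiplication and the comultiplication yields a Hopf algebra $H^{\mathrm{op,cop}}$ with the same antipode. Every finite subset of~$H$ lies in a finite-dimensional subcoalgebra.

A \emph{right $H$-comodule algebra} is an algebra~$A$ together with a right comodule structure $\rho \colon A \to A \otimes H$, $a \mapsto \sum a_{(0)} \otimes a_{(1)}$, which is an algebra homomorphism. For $f \in H^*$ and $a \in A$ we write
\[ f \hit a \defeq \sum a_{(0)} f(a_{(1)}) . \]
This is a left action of the dual algebra~$H^*$. A subspace $X \subseteq A$ is \emph{costable} if $\rho(X) \subseteq X \otimes H$, or equivalently, if $H^* \hit X \subseteq X$. The algebra $H$ is a comodule algebra via~$\Delta$, and its costable subalgebras are the \emph{right coideal subalgebras}.

An element $a \in A$ is \emph{coinvariant} if $\rho(a) = a \otimes 1$, and these elements form a subalgebra~$A_0$. One calls $A$ an \emph{$H$-Galois extension} if the map
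\[ A \otimes_{A_0} A \to A \otimes H, \qquad a \otimes b \mapsto (a \otimes 1)\rho(b) \]
is bijective. Only its surjectivity is used in this note. Examples are the crossed products $A_0 \mathbin{\#_\sigma} H$ with invertible cocycle~$\sigma$ and, when $H$ is a group algebra, the strongly graded algebras~\cite[Ch.~7, 8]{montgomery}. For $A = H$, surjectivity is witnessed by $1 \otimes h = \sum (S(h_{(1)}) \otimes 1)\Delta(h_{(2)})$.

Finally, we record two standard identities.

\begin{lem} For all elements $x$ and $a$ of a right $H$-comodule algebra,
\begin{align}
\rho(x)(a \otimes 1) &= \sum \rho(xa_{(0)}) \bigl( 1 \otimes S(a_{(1)}) \bigr), \tag{A.1}\label{eq:one} \\
(\id \otimes S)\bigl( (x \otimes 1)\rho(a) \bigr) &= \sum (\id \otimes S)\bigl( \rho(x_{(0)}a) \bigr) (1 \otimes x_{(1)}) . \tag{A.2}\label{eq:two}
\end{align} \end{lem}

\begin{proof} The right-hand side of~\eqref{eq:one} is $\rho(x) \sum a_{(0)} \otimes a_{(1)}S(a_{(2)}) = \rho(x)(a \otimes 1)$. That of~\eqref{eq:two} is $\sum x_{(0)}a_{(0)} \otimes S(a_{(1)})S(x_{(1)})x_{(2)} = \sum xa_{(0)} \otimes S(a_{(1)})$. \end{proof}

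\end{document}
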